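\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KL}{\mathcal{D}_{\mathrm{KL}}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Tensorization of Entropy from a Two-Spin Inequality\\ with Applications to Fast Mixing in Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu\propto e^H$ be a measure on $\{\pm1\}^n$, and let $\beta$ bound the operator norm of the Hessian of the multilinear extension of $H$. For small $\beta$, Anari, Jain, Koehler, Pham, and Vuong proved an optimal spectral gap for the Glauber dynamics, fractional log-concavity, and approximate tensorization of entropy with constant $n^{O(\beta)}$. By a further argument they obtained a dimension-free constant for the mixed $p$-spin model.

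We give a short proof of these results, and show that the constant is at most $1+6\beta$ for every $H$ with $\beta\le 1/4$. The proof differentiates the sum of the single-site entropies along the dynamics, and bounds each cross term by Pinsker's inequality and completing a square. The mixed $p$-spin model then needs only a union bound, except when terms of very high degree make its Hessian large. We cover that case as well.
\end{abstract}

\section{Introduction}

A probability measure with full support on $\{\pm1\}^n$ has the form
\[
\mu(\sigma)\propto\exp(H(\sigma))
\]
for a \emph{Hamiltonian} $H$, which we regard as a multilinear polynomial on $\R^n$. The \emph{Glauber dynamics} samples from $\mu$ by repeatedly choosing a uniformly random site and redrawing its spin conditionally on the others. One of the strongest ways to certify that this chain mixes quickly is \emph{approximate tensorization of entropy} with constant $C$:
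\begin{equation}\label{eq:AT}
\Ent[f]\le C\sum_{i=1}^n\E\big[\Ent_i[f]\big]\qquad\text{for all }f>0.
\end{equation}
Here $\Ent_i$ is the entropy under the conditional law of the $i$th spin. Product measures satisfy \eqref{eq:AT} with $C=1$.

\paragraph{Smooth Hamiltonians and spin glasses.}
Anari, Jain, Koehler, Pham, and Vuong \cite{AJKPV24} proved two theorems of this kind. The first gives $C=O(n^{B\beta})$, a relaxation time of $(1+B\beta)n$, and fractional log-concavity whenever $\beta=\max_\sigma\op{\nabla^2H(\sigma)}$ is at most $A$, where $A,B$ are absolute constants. Its proof combines the recursive spectral gap estimate of Adhikari, Brennecke, Xu, and Yau \cite{ABXY24} with trickle-down, the universality of spectral independence, and entropic independence. The second removes the factor $n^{B\beta}$ for the mixed $p$-spin model. It adds an average-case local-to-global argument and tail estimates for random submatrices.

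\subsection{Our Results}

\paragraph{Optimal mixing from smoothness.}
We prove \eqref{eq:AT} directly and deduce everything else from it. The terms used below are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:smooth}
Let $\mu\propto e^H$ on $\{\pm1\}^n$, and suppose that
\[
\beta:=\max_{\sigma\in\{\pm1\}^n}\op{\nabla^2H(\sigma)}\le\tfrac14 .
\]
Then the following hold with $C=1+6\beta$.
\begin{enumerate}
\item The Glauber dynamics has spectral gap at least $1/(Cn)$.
\item The homogenization $\mu^{\hom}$ is $(1/C)$-fractionally log-concave.
\item $\mu$ satisfies approximate tensorization of entropy with constant $C$.
\item The Glauber dynamics has modified log-Sobolev constant at least $1/(Cn)$.
\item Its mixing time is $\tau_{\mathrm{mix}}(\epsilon)=O\big(Cn\,[\log\log(1/\min_\sigma\mu(\sigma))+\log(1/\epsilon)]\big)$.
\end{enumerate}
\end{theorem}

This contains the first theorem of \cite{AJKPV24}, with $A=1/4$ and $B=6$, and removes the factor $n^{B\beta}$ from its last three conclusions.

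\begin{remark}[Tightness]
The proof gives $1/C=1-\beta-5\beta^2$. The coefficient of $\beta$ is optimal: for $n=2$ and $H=\beta\sigma_1\sigma_2$, the function $\sigma_1+\sigma_2$ shows that $1/C\le1-\tanh\beta$.
\end{remark}

\paragraph{The mixed $p$-spin model.}
Given $\beta_p\ge0$ and $h\in\R^n$, let
\begin{equation}\label{eq:pspin}
H(\sigma)=\sum_{p\ge2}\frac{\beta_p}{n^{(p-1)/2}}\sum_{i_1,\dots,i_p\text{ distinct}}g_{i_1\cdots i_p}\,\sigma_{i_1}\cdots\sigma_{i_p}+\langle h,\sigma\rangle .
\end{equation}
The inner sum is over ordered tuples, and the $g_{i_1\cdots i_p}$ are independent standard Gaussians. Write
\[
\kappa_r:=\Big(\sum_{p\ge2}p^r\beta_p^2\Big)^{1/2}.
\]

\begin{theorem}\label{thm:pspin}
With probability at least $1-6e^{-n}$, the following hold simultaneously for all $h\in\R^n$.
\begin{enumerate}
\item[(a)] If $\kappa_4\le1/24$, then all five conclusions of Theorem~\ref{thm:smooth} hold with $C=1+36\kappa_4$.
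\item[(b)] If $\kappa_3\le1/1200$, then conclusions 3, 4, and 5 hold with a constant $C$ that depends only on an upper bound for $\kappa_5$.
\end{enumerate}
\end{theorem}

The second theorem of \cite{AJKPV24} assumes that $\beta_0=\sum_p\sqrt{p^3\log p}\,\beta_p$ is below an absolute constant, and lets $C$ depend on $\beta_*=\sum_p\sqrt{2^pp^3\log p}\,\beta_p$. Since $\kappa_3\le1.21\beta_0$ and $\kappa_5\le\sqrt2\beta_*$, part (b) implies that theorem for $\beta_0\le1/1500$. If the sum in \eqref{eq:pspin} is taken over increasing tuples instead, then $\beta_p$ is in effect divided by $\sqrt{p!}$, and part (a) already implies it.

\begin{remark}[Large degrees]\label{rem:degree}
The argument of \cite{AJKPV24} uses the high-probability bound $\max_\sigma\op{\nabla^2H(\sigma)}=O(\beta_0)$ from \cite[Lemma 6.1]{ABXY24}. With the normalization \eqref{eq:pspin}, the implied constant cannot be uniform in $p$. Indeed, the pure $p$-spin model with $h=0$ satisfies $\langle\sigma,\nabla^2H(\sigma)\sigma\rangle=p(p-1)H(\sigma)$. For large $n$, Sudakov's inequality and Gaussian concentration give $\max_\sigma H(\sigma)=\Omega(\beta_pn)$ with an absolute constant, so the Hessian has norm $\Omega(p^2\beta_p)$.

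The same reasoning gives $\Omega(\kappa_4)$ for a mixture. Thus part (a) covers, up to constants, the whole range in which the Hessian is small. We need part (b) and Appendix~\ref{app} only for the rest of the range stated in \cite{AJKPV24}.
\end{remark}

\subsection{Techniques}

\paragraph{Smooth Hamiltonians.}
Run the continuous-time dynamics and compare the rates at which the two sides of \eqref{eq:AT} decrease. The sum on the right decreases at rate $\sum_{i,j}T_{ij}$, where $T_{ij}$ measures the effect of updating site $j$ on the entropy at site $i$. The left side decreases at rate $\sum_iT_{ii}$. So it suffices to show that the cross terms cannot cancel the diagonal.

Let $\delta_i$ be the change in the conditional mean of $\sigma_i$ when $\mu$ is reweighted by $f$, and let $J=\nabla^2H$. Pinsker's inequality gives $T_{ii}\ge\E[f\delta_i^2]$. Our main observation is that it also gives
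\[
T_{ij}\ge-\E\big[f\,J_{ij}\delta_i\delta_j\big]-O\Big(\E\big[fJ_{ij}^2(\delta_i^2+\delta_j^2)\big]\Big).
\]
The leading term keeps its sign, and the vector $\delta$ is the same for every pair $(i,j)$. Hence the leading terms add up to a quadratic form in $J$. The errors add up to squared row norms of $J$. The operator norm controls both.

Theorem~\ref{thm:smooth} and Theorem~\ref{thm:pspin}(a) therefore need no induction over subsystems, trickle-down, local-to-global theorem, or localization.

\paragraph{Large degrees.}
The large part of the Hessian in Remark~\ref{rem:degree} is a multiple of $\sigma\sigma^{\mathsf T}$. In the variance version of the calculation, one integration by parts absorbs this term and gives a spectral gap. Entropic independence then reduces \eqref{eq:AT} to blocks of linear size, where Theorem~\ref{thm:smooth} applies.

\subsection{Related Work}

Interpolation along the semigroup is due to Bakry and \'Emery \cite{BE85}. Discrete versions were developed for the spectral gap in \cite{BCDP06} and for entropy decay in \cite{DP13}; see \cite{GJMPPS26} for a recent application. The semigroup approach to \eqref{eq:AT} that we follow goes back to Caputo, Menz, and Tetali \cite{CMT15}. Their weak dependence conditions are of Dobrushin type, and so exclude the Sherrington--Kirkpatrick (SK) model. Marton \cite{Mar19} and Caputo and Salez \cite{CS24} prove \eqref{eq:AT} by transportation and curvature methods.

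The closest recent work is that of Wang \cite{Wan26}. For quadratic $H$, Wang bounds the cross terms of the \emph{variance} by a two-spin estimate whose leading terms form a quadratic form in the interaction matrix. A modified log-Sobolev inequality is then obtained by stochastic localization. Lemma~\ref{lem:two} is an entropy counterpart of that estimate, and Step~1 of Appendix~\ref{app} is a variant of it. For related spectral gap criteria, see \cite{BLO26,GSZ26}.

For quadratic $H$, dimension-free entropy inequalities under a spectral condition also follow from decompositions of the measure \cite{AJKPV22,CCP25,GMP26}. These decompositions rely on $H$ being quadratic. We know of no earlier dimension-free bound in \eqref{eq:AT} under the hypothesis of Theorem~\ref{thm:smooth}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Single-Site Operators}

Expectations, variances, and entropies are under $\mu$ unless stated otherwise, and $\Ent[f]=\E[f\log f]-\E f\log\E f$. A subscript $i$, as in $\E_i$, means that we condition on all spins except $\sigma_i$. We write $|\cdot|$ for the Euclidean norm.

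Let $\partial_if$ be half the difference between the values of $f$ at $\sigma_i=1$ and at $\sigma_i=-1$. It does not depend on $\sigma_i$, and it is the usual derivative of the multilinear extension. Set
\[
J_{ij}:=\partial_i\partial_jH,\qquad m_i:=\E_i\sigma_i=\tanh(\partial_iH),\qquad v_i:=\Var_i[\sigma_i]=1-m_i^2 .
\]
The matrix $J=J(\sigma)$ is symmetric with zero diagonal, and $J_{ij}$ depends on neither $\sigma_i$ nor $\sigma_j$. Since $u-\E_iu=(\sigma_i-m_i)\partial_iu$ for every function $u$,
\begin{equation}\label{eq:cov}
\E_i[(f-\E_if)\,u]=\Cov_i(f,\sigma_i)\,\partial_iu=v_i\,\partial_if\,\partial_iu .
\end{equation}

\subsection{Functional Inequalities}

Let $L=\sum_i(\E_i-I)$, so that the Glauber dynamics is $P=I+L/n$. Define
\[
\cE(f,u):=-\E[u\,Lf]=\sum_i\E[(f-\E_if)\,u],\qquad \Psi(f):=\sum_i\E\Ent_i[f]=\sum_i\big(\Ent[f]-\Ent[\E_if]\big).
\]
The spectral gap of $P$ is at least $1/(Cn)$ if $\Var[f]\le C\,\cE(f,f)$ for all $f$. Its modified log-Sobolev constant is at least $1/(Cn)$ if $\Ent[f]\le C\,\cE(f,\log f)$ for all $f>0$. The mixing time is measured in total variation from the worst initial state.

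\begin{lemma}[Standard]\label{lem:standard}
Inequality \eqref{eq:AT} implies conclusions 1, 4, and 5 of Theorem~\ref{thm:smooth}, with the same $C$.
\end{lemma}

\begin{proof}
For the spectral gap, apply \eqref{eq:AT} to $1+tf$ and let $t\to0$. Jensen's inequality $\E_i\log f\le\log\E_if$ gives $\Psi(f)\le\cE(f,\log f)$, and hence conclusion 4. Finally, by convexity,
\[
\Ent[Pf]\le\frac1n\sum_i\Ent[\E_if]=\Ent[f]-\frac{\Psi(f)}n\le\Big(1-\frac1{Cn}\Big)\Ent[f].
\]
The density of a point mass has entropy at most $\log(1/\min_\sigma\mu(\sigma))$. Iterating and applying Pinsker's inequality gives conclusion 5.
\end{proof}

\subsection{Fractional Log-Concavity}

The generating polynomial of $\mu^{\hom}$ is $g_\mu(z)=\E\prod_iz_{i,\sigma_i}$, in the $2n$ variables $z_{i,\pm1}$. One calls $\mu^{\hom}$ \emph{$\alpha$-fractionally log-concave} if $\log g_\mu(z^\alpha)$ is concave on the positive orthant, with powers taken entrywise. A \emph{tilt} of $\mu$ is a measure obtained by adding a linear function to $H$. Tilting does not change $J$.

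The next lemma combines an observation of \cite{AASV21} with the universality of spectral independence from \cite{AJKPV24}. We include their short argument.

\begin{lemma}\label{lem:flc}
If every tilt of $\mu$ satisfies $\Var[f]\le C\,\cE(f,f)$ for all $f$, then $\mu^{\hom}$ is $(1/C)$-fractionally log-concave.
\end{lemma}

\begin{proof}
Let $\alpha=1/C$. Fix $z$, and write an arbitrary direction as $(z_{i,s}u_i(s))_{i,s}$. The second derivative of $\log g_\mu(z^\alpha)$ in this direction is
\[
\alpha^2\Var\Big[\sum_iu_i(\sigma_i)\Big]-\alpha\sum_i\E[u_i(\sigma_i)^2],
\]
computed under the tilt proportional to $\mu(\sigma)\prod_iz_{i,\sigma_i}^\alpha$. By hypothesis the variance is at most $C\sum_i\E\Var_i[u_i(\sigma_i)]\le C\sum_i\E[u_i(\sigma_i)^2]$. So the second derivative is nonpositive.
\end{proof}

\section{Dimension-Free Tensorization of Entropy}\label{sec:main}

This section contains the main argument.

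\begin{theorem}\label{thm:AT}
If $\op{J(\sigma)}\le\beta\le1/4$ for all $\sigma$, then $(1-\beta-5\beta^2)\Ent[f]\le\Psi(f)$ for all $f>0$.
\end{theorem}

\subsection{A Two-Spin Inequality}

For $f>0$, define
\[
\ell_if:=\log\frac f{\E_if},\qquad
\delta_if:=\frac{\E_i[\sigma_if]}{\E_if}-m_i,\qquad
T_{ij}(f):=\E\big[(f-\E_jf)\,\ell_if\big].
\]
Note that $\delta_if=\Cov_i(f,\sigma_i)/\E_if$ does not depend on $\sigma_i$. Hence \eqref{eq:cov} gives
\begin{equation}\label{eq:ibp}
\E[(f-\E_jf)\,u]=\E[f\,\delta_jf\,\partial_ju].
\end{equation}

For $f,g>0$, the conditional densities $f/\E_if$ and $g/\E_ig$ define two laws of $\sigma_i$ whose means differ by $\delta_if-\delta_ig$. Pinsker's inequality therefore says that
\[
\E_i[f(\ell_if-\ell_ig)]\ge\tfrac12\,\E_if\cdot(\delta_if-\delta_ig)^2 .
\]
Adding the same inequality with $f$ and $g$ exchanged, and averaging, we get
\begin{equation}\label{eq:pinsker}
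\E\big[(f-g)(\ell_if-\ell_ig)\big]\ge\tfrac12\,\E\big[(f+g)(\delta_if-\delta_ig)^2\big].
\end{equation}

The Hamiltonian enters only through the following computation.

\begin{lemma}\label{lem:comm}
Let $i\ne j$ and $|J_{ij}|\le1/4$. If $g>0$ does not depend on $\sigma_j$, then
\[
\partial_j\log\E_ig=s\,\delta_ig\qquad\text{for a function $s$ with}\quad|s-J_{ij}|\le3J_{ij}^2 .
\]
\end{lemma}

\begin{proof}
Fix the spins other than $i$ and $j$, and let $g_\pm$ be the values of $g$ at $\sigma_i=\pm1$. Put
\[
\phi(t)=\log\frac{g_+e^t+g_-e^{-t}}{e^t+e^{-t}},\qquad\text{so that}\qquad
\phi'(t)=\frac{g_+e^t-g_-e^{-t}}{g_+e^t+g_-e^{-t}}-\tanh t=\frac{2(g_+-g_-)}{D(t)},
\]
where $D(t)=g_+e^{2t}+g_++g_-+g_-e^{-2t}$. At $t=\partial_iH(\sigma)$ we have $\phi(t)=\log\E_ig$ and $\phi'(t)=\delta_ig$. Flipping $\sigma_j$ changes $t$ to $t-2\sigma_jJ_{ij}$. Therefore
\[
\partial_j\log\E_ig=J_{ij}\int_0^1\phi'(t-2r\sigma_jJ_{ij})\,dr=s\,\delta_ig,\qquad
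s:=J_{ij}\int_0^1\frac{D(t)}{D(t-2r\sigma_jJ_{ij})}\,dr .
\]
Since $|D'|\le2D$, the last integrand lies between $e^{-4r|J_{ij}|}$ and $e^{4r|J_{ij}|}$. Thus
\[
|s-J_{ij}|\le\tfrac14\big(e^{4|J_{ij}|}-1-4|J_{ij}|\big)\le3J_{ij}^2,
\]
because $e^x-1-x\le\frac34x^2$ on $[0,1]$.
\end{proof}

\begin{lemma}[Two-spin inequality]\label{lem:two}
Let $f>0$ and write $\delta_i=\delta_if$. Then $T_{ii}(f)\ge\E[f\delta_i^2]$. If $i\ne j$ and $|J_{ij}|\le1/4$ everywhere, then
\[
T_{ij}(f)\ge-\E\Big[f\Big(J_{ij}\delta_i\delta_j+J_{ij}^2\big(3|\delta_i\delta_j|+2\delta_j^2\big)\Big)\Big].
\]
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:pinsker} with $g=\E_if$, for which $\ell_ig=\delta_ig=0$.

For the second, let $g=\E_jf$ and $z=\delta_ig$, and split
\[
T_{ij}(f)=\E\big[(f-g)(\ell_if-\ell_ig)\big]+\E\big[(f-g)\,\ell_ig\big].
\]
By \eqref{eq:pinsker}, the first term is at least $\frac12\E[f(\delta_i-z)^2]$. As $g$ does not depend on $\sigma_j$, Lemma~\ref{lem:comm} gives $\partial_j\ell_ig=-sz$. So by \eqref{eq:ibp} the second term equals $-\E[f\,sz\,\delta_j]$. Now complete the square:
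\[
\tfrac12(\delta_i-z)^2-sz\,\delta_j=\tfrac12(\delta_i-z+s\delta_j)^2-s\,\delta_i\delta_j-\tfrac12s^2\delta_j^2 .
\]
Drop the first term on the right, and use $|s-J_{ij}|\le3J_{ij}^2$ and $|s|\le2|J_{ij}|$.
\end{proof}

\subsection{From Two Spins to $n$ Spins}

\begin{proof}[Proof of Theorem~\ref{thm:AT}]
Let $\theta=\beta+5\beta^2$. Every row of $J$ has Euclidean norm at most $\beta$. Using $2|\delta_i\delta_j|\le\delta_i^2+\delta_j^2$, we find that at every point of the cube
\[
\sum_{i\ne j}\Big(J_{ij}\delta_i\delta_j+J_{ij}^2\big(3|\delta_i\delta_j|+2\delta_j^2\big)\Big)\le\langle\delta,J\delta\rangle+5\beta^2|\delta|^2\le\theta|\delta|^2 .
\]
Lemma~\ref{lem:two} then gives, for every $f>0$,
\begin{equation}\label{eq:sum}
\sum_{i,j}T_{ij}(f)\ge\sum_iT_{ii}(f)-\theta\,\E[f|\delta|^2]\ge(1-\theta)\sum_iT_{ii}(f).
\end{equation}

Let $f_t=e^{tL}f$. This function is positive and tends to the constant $\E f$. Differentiating,
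\begin{align*}
-\frac d{dt}\Ent[f_t]&=-\E[Lf_t\,\log f_t]=\sum_iT_{ii}(f_t),\\
-\frac d{dt}\Psi(f_t)&=-\sum_i\E\big[Lf_t\,(\log f_t-\log\E_if_t)\big]=\sum_{i,j}T_{ij}(f_t).
\end{align*}
The first line uses $\E[(f_t-\E_if_t)\log\E_if_t]=0$. Both $\Ent[f_t]$ and $\Psi(f_t)$ tend to zero. Integrating \eqref{eq:sum} for $f_t$ over $t\in[0,\infty)$ gives $\Psi(f)\ge(1-\theta)\Ent[f]$.
\end{proof}

\section{Consequences for Gibbs Measures}\label{sec:gibbs}

\subsection{Smooth Hamiltonians}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
For $\beta\le1/4$ we have $(1+6\beta)(1-\beta-5\beta^2)\ge1$. So conclusion 3 is Theorem~\ref{thm:AT}, and conclusions 1, 4, and 5 follow from Lemma~\ref{lem:standard}. Every tilt of $\mu$ has the same Hessian, so conclusion 1 holds for all tilts. Lemma~\ref{lem:flc} now gives conclusion 2.
\end{proof}

\subsection{The Mixed $p$-Spin Model}

Separate the part of the Hessian in the direction $\sigma$ by writing
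\begin{equation}\label{eq:split}
c(\sigma):=\frac1n\langle\sigma,J(\sigma)\sigma\rangle,\qquad R(\sigma):=J(\sigma)-\frac{c(\sigma)}n\,\sigma\sigma^{\mathsf T}.
\end{equation}
None of $J$, $c$, $R$ depends on $h$. Part (a) of Theorem~\ref{thm:pspin} uses only the first bound in the next lemma.

\begin{lemma}\label{lem:gauss}
For the Hamiltonian \eqref{eq:pspin}, with probability at least $1-6e^{-n}$, we have for all $\sigma$ and $j$
\[
\op{J(\sigma)}\le6\kappa_4,\qquad\op{R(\sigma)}\le12\kappa_3,\qquad|\partial_jc(\sigma)|\le3\kappa_5/\sqrt n .
\]
\end{lemma}

Part (b) also uses the following deterministic statement, which is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:spike}
Let $K\ge1$, and let $H$ be any Hamiltonian such that, for all $\sigma$ and $j$,
\[
\op{J(\sigma)}\le K,\qquad\op{R(\sigma)}\le1/100,\qquad|\partial_jc(\sigma)|\le K/\sqrt n .
\]
Then \eqref{eq:AT} holds with a constant depending only on $K$. If $n\ge10^4K^4$, one can take $C=50K$.
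\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pspin}]
Assume the bounds of Lemma~\ref{lem:gauss}. Part (a) follows from Theorem~\ref{thm:smooth}, since $\beta\le6\kappa_4$. Part (b) follows from Proposition~\ref{prop:spike} with $K=1+6\kappa_5$, together with Lemma~\ref{lem:standard}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Fix $\sigma$ and a unit vector $u$, and put $w_i=u_i\sigma_i$. In the centered Gaussian variable $\langle u,Ju\rangle$, the coefficient of $g_{i_1\cdots i_p}$ is
\[
\pm\beta_pn^{-(p-1)/2}\,U_p,\qquad U_p:=\sum_{a\ne b}w_{i_a}w_{i_b}.
\]
To bound the sum of the squared coefficients, we add the tuples with repeated indices. We may then regard $i_1,\dots,i_p$ as independent and uniform in $[n]$, and we write $\mathbf E$ for the average over them. Each term $w_{i_a}w_{i_b}$ has second moment $n^{-2}$. Hence $\langle u,Ju\rangle$ has variance at most
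\[
n\sum_p\beta_p^2\,\mathbf E[U_p^2]\le\kappa_4^2/n .
\]

For $\langle u,Ru\rangle$, the factor $U_p$ is replaced by $U_p-p(p-1)(\frac1n\sum_iw_i)^2=U_p-\mathbf EU_p$. Each term of $U_p$ is independent of all but at most $4p$ terms. So $\mathbf E(U_p-\mathbf EU_p)^2\le4p^3/n^2$, and $\langle u,Ru\rangle$ has variance at most $4\kappa_3^2/n$.

The coefficient of $g_{i_1\cdots i_p}$ in $c$ is $\pm p(p-1)\beta_pn^{-(p+1)/2}$, and at most $pn^{p-1}$ tuples contain $j$. So $\partial_jc(\sigma)$ has variance at most $\kappa_5^2/n^2$.

A centered Gaussian exceeds $3\sqrt n$ standard deviations in absolute value with probability at most $2e^{-9n/2}$. The unit sphere has a $\frac14$-net with at most $9^n$ points, and the norm of a symmetric matrix $M$ is at most twice the maximum of $|\langle u,Mu\rangle|$ over this net \cite[Chapter 4]{Ver18}. Take a union bound over $\sigma$ and over $u$ in the net, or over $\sigma$ and $j$. Each of the three bounds then fails with probability at most $2\cdot18^ne^{-9n/2}\le2e^{-n}$.
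\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABXY24} A.~Adhikari, C.~Brennecke, C.~Xu, and H.-T.~Yau. Spectral gap estimates for mixed $p$-spin models at high temperature. \emph{Probab. Theory Related Fields}, 2024. We refer to arXiv:2208.07844.

\bibitem{AASV21} Y.~Alimohammadi, N.~Anari, K.~Shiragur, and T.-D.~Vuong. Fractionally log-concave and sector-stable polynomials: counting planar matchings and more. \emph{STOC}, 2021.

\bibitem{AJKPV22} N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham, and T.-D.~Vuong. Entropic independence: optimal mixing of down-up random walks. \emph{STOC}, 2022.

\bibitem{AJKPV24} N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham, and T.-D.~Vuong. Universality of spectral independence with applications to fast mixing in spin glasses. \emph{SODA}, 2024. arXiv:2307.10466.

\bibitem{BBCG08} D.~Bakry, F.~Barthe, P.~Cattiaux, and A.~Guillin. A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case. \emph{Electron. Commun. Probab.}, 2008.

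\bibitem{BE85} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. \emph{S\'eminaire de Probabilit\'es XIX}, 1985.

\bibitem{BLO26} M.~Boban, A.~Li, and S.~Oveis Gharan. Rank-1-perturbed trickledown theorems: mixing time of Glauber dynamics for the Sherrington--Kirkpatrick model up to $\beta\le\frac12+\varepsilon$. arXiv:2609.13138.

\bibitem{BCDP06} A.-S.~Boudou, P.~Caputo, P.~Dai Pra, and G.~Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.}, 2006.

\bibitem{CCP25} P.~Caputo, Z.~Chen, and D.~Parisi. Factorizations of relative entropy using stochastic localization. arXiv:2503.19419.

\bibitem{CMT15} P.~Caputo, G.~Menz, and P.~Tetali. Approximate tensorization of entropy at high temperature. \emph{Ann. Fac. Sci. Toulouse Math.}, 2015. arXiv:1405.0608.

\bibitem{CS24} P.~Caputo and J.~Salez. Entropy factorization via curvature. arXiv:2407.13457.

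\bibitem{CLV21} Z.~Chen, K.~Liu, and E.~Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. \emph{STOC}, 2021.

\bibitem{DP13} P.~Dai Pra and G.~Posta. Entropy decay for interacting systems via the Bochner--Bakry--\'Emery approach. \emph{Electron. J. Probab.}, 2013. arXiv:1205.4599.

\bibitem{GMP26} G.~Genovese, D.~Mikulincer, and A.~Piana. Functional inequalities for spin systems via the Hubbard--Stratonovich transformation. arXiv:2612.32699.

\bibitem{GJMPPS26} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins, and L.~Schiller. A simple proof of rapid mixing on random regular graphs beyond uniqueness. arXiv:2606.27545.

\bibitem{GSZ26} H.~Guo, D.~A.~Spielman, and X.~Zhang. Subgaussian vector balancing by an Ising model. arXiv:2610.18639.

\bibitem{Mar19} K.~Marton. Logarithmic Sobolev inequalities in discrete product spaces. \emph{Combin. Probab. Comput.}, 2019.

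\bibitem{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{Wan26} S.~Wang. Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159.

\end{thebibliography}

\appendix
\section{Deferred Proof for Large Degrees}\label{app}

Here we prove Proposition~\ref{prop:spike}. We use one published theorem, which is not needed elsewhere in the paper.

\begin{theorem}[Entropic independence \cite{AJKPV22}]\label{thm:EI}
Suppose that $\mu^{\hom}$ is $\frac12$-fractionally log-concave. Let $\pi$ be the conditional law of the spins in a set $S$, given any values of the other spins. Then every probability measure $\nu$ on $\{\pm1\}^S$ satisfies
\[
\sum_{i\in S}\KL(\nu_i\,\|\,\pi_i)\le2\,\KL(\nu\,\|\,\pi),
\]
where $\nu_i$ and $\pi_i$ are the marginals at site $i$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:spike}]
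We first dispose of small $n$. On $[-1,1]^n$ the Hessian is an average of its values at the vertices, so $H$ is within $Kn/2$ of an affine function. The Holley--Stroock comparison with the corresponding product measure gives \eqref{eq:AT} with $C=e^{Kn}$. Indeed, $\Ent[f]$ and $\E\Ent_i[f]$ are the infima of the expectation of $f\log(f/t)-f+t\ge0$ over positive constants $t$ and over positive functions $t$ not depending on $\sigma_i$, respectively.

From now on, assume that $\sqrt n\ge100K^2$, and write $\cE(u)=\cE(u,u)$. We have $|c|\le K$, so by \eqref{eq:split} each row of $J$ has norm at most $1/100+K/\sqrt n\le1/50$.

\paragraph{Step 1: the two-spin inequality for variance.}
Let $f$ be any real function and put $d_i=v_i\partial_if$. Fix $i\ne j$ and let $g=\E_jf$. Split $f=(f-g)+g$ as in Lemma~\ref{lem:two}. Using \eqref{eq:cov} and $g-\E_ig=(\sigma_i-m_i)\partial_ig$, we get
\[
\E[(f-\E_jf)(f-\E_if)]=\E\big[v_i(\partial_if-\partial_ig)^2\big]-\E[d_j\,\partial_jm_i\,\partial_ig].
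\]
By the mean value theorem, $\partial_jm_i=J_{ij}\cosh^{-2}(t)$ for some $t$ that does not depend on $\sigma_j$ and is within $2|J_{ij}|$ of $\partial_iH$. Put $w=\cosh^{-2}(t)\,\partial_ig$ and $\xi=d_i-w$. Then
\[
v_i\partial_ig=(1+\eta)w,\qquad|\eta|\le e^{4|J_{ij}|}-1\le5|J_{ij}|\le\tfrac1{10}.
\]
Since $v_i\ge v_i^2$, the integrand above is at least
\[
\big((1+\eta)\xi-\eta d_i\big)^2-J_{ij}(d_i-\xi)d_j\ \ge\ \tfrac18\xi^2-J_{ij}d_id_j-J_{ij}^2(25d_i^2+d_j^2).
\]
Here we used $(x+y)^2\ge x^2/2-y^2$ and $J_{ij}\xi d_j\ge-\xi^2/4-J_{ij}^2d_j^2$.

As $w$ does not depend on $\sigma_j$, we have $\E\xi^2\ge\E\Var_j[d_i]$. Also $\E|d|^2\le\cE(f)$. Summing over $i\ne j$ and adding the diagonal terms gives
\begin{equation}\label{eq:bochner}
\E[(Lf)^2]\ge\Big(1-\frac{26}{2500}\Big)\cE(f)+\frac18\sum_i\cE(d_i)-\E\langle d,Jd\rangle .
\end{equation}

\paragraph{Step 2: integration by parts.}
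Let $a=\frac1n\sum_j(1-\sigma_jm_j)$. Both $|\sigma-m|^2$ and $\sum_jv_j$ are at most $2na$. We claim that every function $u$ satisfies
\begin{equation}\label{eq:hardy}
\E[c^2a\,u^2]\le\frac2{10^4}\,\E u^2+\frac{2K^2}{\sqrt n}\big(\cE(u)+5\,\E u^2\big).
\end{equation}
This is a drift estimate in the spirit of \cite{BBCG08}.

Put $b=J\sigma=R\sigma+c\sigma$, and note that $\langle\sigma-m,\sigma\rangle=na$. Then
\[
c^2a=\frac cn\langle\sigma-m,b-R\sigma\rangle\le\frac cn\langle\sigma-m,b\rangle+\frac{|c|\sqrt{2a}}{100},
\qquad\text{so}\qquad
c^2a\le\frac2{10^4}+\frac{2c}n\langle\sigma-m,b\rangle .
\]
Since $b_j$ does not depend on $\sigma_j$, \eqref{eq:cov} gives
\[
\E[cu^2\langle\sigma-m,b\rangle]=\sum_j\E[b_jv_j\,\partial_j(cu^2)].
\]
Let the subscripts $\pm$ denote values at $\sigma_j=\pm1$. We have
\[
\partial_j(cu^2)=c_+(u_++u_-)\partial_ju+u_-^2\,\partial_jc,\qquad v_j(|u_+|+|u_-|)^2\le4\,\E_ju^2,
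\]
the latter by Cauchy--Schwarz. Therefore
\begin{align*}
|b_jv_j\,\partial_j(cu^2)|&\le2K|b_j|\sqrt{\Var_j[u]\,\E_ju^2}+\frac{4K|b_j|}{\sqrt n}\,\E_ju^2\\
&\le K^2\sqrt n\,\Var_j[u]+\frac{b_j^2+4K|b_j|}{\sqrt n}\,\E_ju^2 .
\end{align*}
Take expectations, which turns $\E_ju^2$ into $u^2$, and sum over $j$. Since $\sum_jb_j^2\le K^2n$ and $\sum_j|b_j|\le Kn$, the total is at most $K^2\sqrt n\,(\cE(u)+5\,\E u^2)$. This proves \eqref{eq:hardy}.

\paragraph{Step 3: the spectral gap.}
Let $\Gamma=\sum_iv_i(\partial_if)^2$, so that $\E\Gamma=\cE(f)$. By Cauchy--Schwarz, $|\langle\sigma,d\rangle|$ is at most both $\sqrt{2na\Gamma}$ and $\sqrt n\,|d|$. Hence, by \eqref{eq:split},
\[
\langle d,Jd\rangle\le\frac{|d|^2}{100}+|c|\sqrt{2a\Gamma}\,|d|\le\frac{|d|^2}{100}+\frac\Gamma4+2c^2a\,|d|^2 .
\]
Apply \eqref{eq:hardy} to each $u=d_i$ and use $K^2/\sqrt n\le1/100$. This gives
\[
\E\langle d,Jd\rangle\le0.47\,\cE(f)+0.04\sum_i\cE(d_i).
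\]
So \eqref{eq:bochner} yields $\E[(Lf)^2]\ge\frac12\cE(f)$. Taking $f$ to be an eigenfunction shows that every nonzero eigenvalue of $-L$ is at least $1/2$. That is, $\Var[f]\le2\,\cE(f)$ for all $f$. The hypotheses are unchanged by tilting, so $\mu^{\hom}$ is $\frac12$-fractionally log-concave by Lemma~\ref{lem:flc}.

\paragraph{Step 4: reduction to blocks.}
We use the standard passage through blocks of linear size \cite{CLV21,AJKPV22}. Fix $f>0$. Let $e_k$ be the average of $\E\Ent_S[f]$ over sets $S$ of size $k$, where $\Ent_S$ is the entropy given the spins outside $S$. The chain rule and Theorem~\ref{thm:EI} give $e_k-e_{k-1}\le\frac2ke_k$. Consequently,
\[
\Ent[f]=e_n\le\frac{n(n-1)}{k(k-1)}\,e_k\qquad(2\le k\le n).
\]
Take $k=\lceil n/(10K)\rceil$. By \eqref{eq:split}, every $k\times k$ principal submatrix of $J$ has norm at most $1/100+Kk/n\le1/4$. So Theorem~\ref{thm:smooth} applies to the conditional law on every block of size $k$, with $C\le5/2$. Averaging over blocks gives $e_k\le\frac52\cdot\frac kn\,\Psi(f)$. Therefore
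\[
\Ent[f]\le\frac52\cdot\frac{n-1}{k-1}\,\Psi(f)\le50K\,\Psi(f).\qedhere
\]
\end{proof}

\end{document}
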